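\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}
\def\EP{\mathbb{E}^{!o}}
\def\P{\mathbb{P}}
\def\p{\mathsf{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\G{\Phi_\eta}
\def\lt{\lambda_{\mathrm{t}}}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}

\begin{document}
\title{A Pigeonhole Proof of the Outage Scaling Bounds\\for General Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the fraction $\eta$ of active nodes in a wireless network tends to zero, the decay of the outage probability is described by the {\em interference scaling exponent} $\kappa$. The main theorem of Giacomelli, Ganti, and Haenggi states that $1\leq\kappa\leq\alpha/2$ under two conditions on the MAC scheme, where $\alpha$ is the path loss exponent. We give a proof of a few lines, with explicit constants at every density. The upper bound comes from looking at a single disk that contains two transmitters on average, and it does not need the second condition. The lower bound is a union bound followed by the integral of a power. We also show that the first condition is insufficient as originally printed. Our proof uses a form of it that is strictly weaker than the uniform version adopted later by Ganti, Andrews, and Haenggi.
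\end{abstract}

\section{Introduction}
The reliability of a link in a large wireless network depends on the positions of the concurrent transmitters, which are commonly modeled as a point process. Exact outage expressions are available for the Poisson point process (PPP) \cite{BBM} and for Poisson cluster processes \cite{GH}, but for few other models. To treat general networks, Giacomelli, Ganti, and Haenggi \cite{GGH} let the fraction $\eta$ of transmitting nodes tend to zero. They measure the convergence of the success probability $\p_\eta$ to its limit $\p_0$ as follows.

\begin{definition}[Interference scaling exponent \cite{GGH}]
\[ \kappa\triangleq\lim_{\eta\to0}\frac{\log|\p_0-\p_\eta|}{\log\eta}\,. \]
\end{definition}

Their main result \cite[Thm.~1]{GGH} is that $1\leq\kappa\leq\alpha/2$ under two second-order conditions, (C.1) and (C.2), recalled in Section~\ref{sec:scaling}.\footnote{Statements from \cite{GGH} and \cite{GAH} are taken from the arXiv versions. Our step-by-step comparison of proofs is with \cite{GGH}; with \cite{GAH} we compare hypotheses and conclusions.} Their proof of $\kappa\geq1$ combines a union bound, a tessellation of the plane, and the translation boundedness of positive-definite measures. Their proof of $\kappa\leq\alpha/2$ truncates the product formula for $\p_\eta$, expands it asymptotically under the Palm expectation, and then invokes (C.2). Ganti, Andrews, and Haenggi \cite{GAH} extended the theorem to general fading. They keep (C.2) and replace (C.1) by a uniform version, (B.1).

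Our main simplification is to add up the outage probabilities of all nodes in a fixed disk, instead of studying the neighborhood of the typical node. If the disk contains at least two nodes, each of them has an interferer within one diameter, and the density alone guarantees that this happens often enough. This removes the expansion, the interchange of limit and expectation, and the hypothesis (C.2). Some ingredients are borrowed. The union bound is that of \cite{GGH}, and bounding outage by one dominant interferer is standard \cite{WAJ}. The relevance of packing was observed in \cite{GGH}, where it is noted that the sphere-packing argument given there falls short of (C.2).

The statement of the theorem needs one repair. With (C.1) read literally it is false, as we show by an example. We therefore assume the bound on the K-function that \cite{GGH} takes (C.1) to express. This assumption also follows from (B.1).

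Section~\ref{sec:model} describes the model, and Section~\ref{sec:general} contains the theorem and its entire proof. The remaining material is not used in that proof: Section~\ref{sec:ends} shows that both bounds are attained, Section~\ref{sec:examples} gives examples and extensions, and Section~\ref{sec:concl} concludes.

\section{System Model}
\label{sec:model}
We use the model of \cite{GGH}, except that isotropy is not required. The nodes form a simple stationary point process $\Phi\subset\R^2$ of density $\lambda$. For $0<\eta\leq1$, the MAC selects a stationary transmitter set $\G\subset\Phi$ of density $\lt=\eta\lambda$. The path loss $\ell(r)$ is one of $r^{-\alpha}$, $(1+r^\alpha)^{-1}$, and $\min\{1,r^{-\alpha}\}$, with $\alpha>2$. Reception at $x\in\G$ succeeds if
\[ \mathsf{S}\geq\theta\sum_{y\in\G\setminus\{x\}}\mathsf{h}_y\,\ell(\|x-y\|), \]
where $\theta>0$, and $\mathsf{S}$ and the $\mathsf{h}_y$ are unit-mean exponentials, independent of each other and of $\G$. Averaging over $\mathsf{S}$ and then over the $\mathsf{h}_y$ gives the outage probability at $x$ conditioned on $\G$:
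\[ q(x)=1-\prod_{y\in\G\setminus\{x\}}\bigl(1-\Delta(\|x-y\|)\bigr), \]
where $\Delta(r)\triangleq\theta/(\theta+\ell(r)^{-1})$. For all three path loss laws, $\Delta$ is non-increasing and
\begin{equation}
\frac{\theta}{1+\theta+r^\alpha}\leq\Delta(r)\leq\min\{1,\theta r^{-\alpha}\}.
\label{eq:delta}
\end{equation}
Since $q(x)$ equals the probability of a union of independent events with probabilities $\Delta(\|x-y\|)$,
\begin{equation}
\sup_{y\neq x}\Delta(\|x-y\|)\leq q(x)\leq\sum_{y\neq x}\Delta(\|x-y\|),
\label{eq:union}
\end{equation}
with $y$ ranging over $\G$.

The outage probability of the typical link is $1-\p_\eta=\EP q(o)$, where $\EP$ is the reduced Palm expectation. By the definition of this expectation \cite{SKM},
\begin{equation}
\lt|A|\,(1-\p_\eta)=\E\sum_{x\in\G\cap A}q(x)
\label{eq:palm}
\end{equation}
for every Borel set $A$ of finite area $|A|$. Finally, let $\G(B)$ be the number of points in $B$, let $\K_\eta(B)\triangleq\lt^{-1}\EP\G(B)$, and let $K_\eta(r)\triangleq\K_\eta(\{y:\|y\|\leq r\})$ be Ripley's K-function.

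\section{Outage Scaling at Low Transmitter Density}
\label{sec:scaling}
\subsection{General result}
\label{sec:general}

\begin{theorem}[Range of $\kappa$]
\label{thm:main}
For every MAC scheme and every $\eta$,
\begin{equation}
1-\p_\eta\geq\frac12\,\Delta\!\left(\sqrt{\frac{8}{\pi\lambda\eta}}\right).
\label{eq:lower}
\end{equation}
If
\begin{equation}
K_\eta(r)\leq M(1+r^2)\quad\text{for all }r>0,
\tag{Q}\label{eq:Q}
\end{equation}
then also
\begin{equation}
1-\p_\eta\leq M\lambda\left(1+\frac{\alpha\theta^{2/\alpha}}{\alpha-2}\right)\eta.
\label{eq:upper}
\end{equation}
In particular, if \eqref{eq:Q} holds with the same $M$ for all small $\eta$, then $\p_0=1$ and
\[ 1\leq\kappa\leq\alpha/2. \]
\end{theorem}

\begin{IEEEproof}
Part 1 ($\kappa\leq\alpha/2$): Let $A$ be a disk of area $2/\lt$. Its diameter is $L=\sqrt{8/(\pi\lt)}$, and $N=\G(A)$ has mean $2$. We have
\[ \sum_{x\in\G\cap A}q(x)\geq(N-1)\,\Delta(L). \]
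Indeed, if $N\geq2$, each term is at least $\Delta(L)$ by \eqref{eq:union}, and otherwise the right side is not positive. By \eqref{eq:palm}, taking expectations gives $2(1-\p_\eta)\geq\Delta(L)$, which is \eqref{eq:lower}.

Part 2 ($\kappa\geq1$): The upper bound in \eqref{eq:delta} equals $\int_0^1\one(r\leq(\theta/t)^{1/\alpha})\dd t$. Summing it over the interferers and using \eqref{eq:union} and \eqref{eq:Q},
\begin{align*}
1-\p_\eta&\leq\lt\int_0^1K_\eta\bigl((\theta/t)^{1/\alpha}\bigr)\dd t\\
&\leq\lt M\int_0^1\bigl(1+(\theta/t)^{2/\alpha}\bigr)\dd t,
\end{align*}
which is \eqref{eq:upper}.

In view of \eqref{eq:delta}, the two parts give $c\eta^{\alpha/2}\leq1-\p_\eta\leq C\eta$ for small $\eta$, with constants $c,C>0$. Now take logarithms.
\end{IEEEproof}

As in \cite{GGH}, a statement about $\kappa$ presupposes that the limit defining it exists. If it does not, the proof places all limit points in $[1,\alpha/2]$.

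{\em Discussion of the hypotheses:} With $S_1=[0,1]^2$, the conditions printed in \cite{GGH} are
\begin{gather}
\lim_{\eta\to0}\K_\eta(S_1)<\infty,\tag{C.1}\\
\lim_{\eta\to0}\eta K_\eta(R\eta^{-1/2})>0\quad\text{for some }R>0,\tag{C.2}
\end{gather}
and the version of (C.1) in \cite{GAH} is
\begin{equation}
\lim_{\eta\to0}C_\eta<\infty,\qquad C_\eta\triangleq\sup_{x\in\R^2}\K_\eta(S_1+x).\tag{B.1}
\end{equation}
\begin{enumerate}
\item The proof of $\kappa\geq1$ in \cite{GGH} bounds the outage probability by a multiple of $\eta C_\eta$ and then treats $C_\eta$ as bounded. So it relies on (B.1), which does not follow from (C.1); see Section~\ref{sec:pairs}.

\item (B.1) implies \eqref{eq:Q} with a fixed $M$ for all small $\eta$, since $\lceil2r\rceil^2\leq5(1+r^2)$ unit squares cover a disk of radius $r$. The converse fails; see Section~\ref{sec:tdma}. Moreover, the discussion after \cite[Thm.~1]{GGH} interprets (C.1) through the inequality $K_\eta(r)<\lceil\pi r^2\rceil\K_\eta(S_1)$, which again gives \eqref{eq:Q}. Theorem~\ref{thm:main} thus covers both readings of the condition.

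\item Part 1 proves $1-\p_\eta=\Omega(\eta^{\alpha/2})$, the estimate for which \cite{GGH} assumes (C.2), with no assumption at all. It also avoids the use of $(1+u)^{-k}\sim1-ku$ under an expectation. That step needs a uniform integrability argument, since there $k$ is random and its law varies with $\eta$.

\item In Part 1, replace $q(x)$ by the number of other points within distance $L$ of $x$. The result is $2\lt K_\eta(L)\geq1$. Hence the quantity in (C.2) is at least $1/(2\lambda)$ for $R=\sqrt{8/(\pi\lambda)}$ and every $\eta$. This excludes the pathological cases left open in \cite{GGH}.
\end{enumerate}

\subsection{Attaining $\kappa=1$ and $\kappa=\alpha/2$}
\label{sec:ends}
It is known from \cite{GGH,GAH} that ALOHA and minimum-distance schemes lie at the two ends of the range. Both facts can be obtained without the third-order conditions of \cite{GGH}. For ALOHA, the result is already stated without such a condition in \cite{GAH}.

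\begin{theorem}[ALOHA]
Let each node of $\Phi$ transmit independently with probability $\eta$, and let $Z=\sum_{y\in\Phi}\Delta(\|y\|)$. Then
\[ \lim_{\eta\to0}\frac{1-\p_\eta}{\eta}=\gamma\triangleq\EP Z\in(0,\infty], \]
where $\EP$ refers to $\Phi$. In particular, $\kappa=1$ if $\gamma<\infty$.
\end{theorem}
\begin{IEEEproof}
Averaging over the thinning gives $\p_\eta=\EP\prod_{y\in\Phi}(1-\eta\Delta(\|y\|))$, so
\[ \EP\frac{1-e^{-\eta Z}}{\eta}\leq\frac{1-\p_\eta}{\eta}\leq\EP Z. \]
As $\eta\downarrow0$, the left side increases to $\EP Z$ by monotone convergence. Positivity follows from \eqref{eq:lower}.
\end{IEEEproof}

For the other end we use a comparison that holds for every MAC scheme. Related nearest-neighbor approximations have been studied for the tails of the SIR distribution \cite{GHG} and for minimal Riesz energies \cite{HSV}.

\begin{theorem}[Nearest-interferer comparison]
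\label{thm:nn}
Let $D$ be the distance from the typical point of $\G$ to its nearest neighbor, and let $\mu_\eta\triangleq\EP\min\{1,D^{-\alpha}\}$. Then
\[ \frac{\theta}{2+\theta}\,\mu_\eta\leq1-\p_\eta\leq\left(1+\frac{16\alpha\theta}{\alpha-2}\right)\mu_\eta. \]
\end{theorem}
Proof: See the Appendix.

So $1-\p_\eta=O(\eta)$ if and only if $\mu_\eta=O(\eta)$. This criterion also decides the cases in which \eqref{eq:Q} fails.

\begin{corollary}[CSMA and TDMA]
If $D\geq c\eta^{-1/2}$ a.s.\ for some $c>0$ and all small $\eta$, then $\kappa=\alpha/2$.
\end{corollary}
\begin{IEEEproof}
Here $\mu_\eta\leq c^{-\alpha}\eta^{\alpha/2}$. Combine Theorem~\ref{thm:nn} with \eqref{eq:lower}.
\end{IEEEproof}

\section{Examples and Extensions}
\label{sec:examples}
\subsection{Poisson pairs: (C.1) is too weak}
\label{sec:pairs}
Take a PPP of density $\lambda/2$ and replace each point $z$ by the two nodes $z\pm V_z/2$, where the $V_z$ are independent copies of a vector $V$ uniform on $\{2\leq\|v\|\leq3\}$. We apply two-stage thinning, as in the clustered MAC of \cite{GGH}. For a parameter $p\in[\eta,1]$, each pair is enabled with probability $\eta/p$, and each node of an enabled pair transmits with probability $p$, all independently. Then $\G$ is motion-invariant with density $\eta\lambda$.

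The reduced Palm version of a Poisson cluster process is the independent union of the process itself and the rest of the typical point's cluster \cite{SKM,GH}. Here that rest is one point at $V$, present with probability $p$. Hence
\[ \K_\eta(B)=|B|+\frac{p}{\lambda\eta}\,\P(V\in B). \]
The annulus misses $S_1$, so $\K_\eta(S_1)=1$ and (C.1) holds. For small $\eta$ we have $\eta K_\eta(R\eta^{-1/2})=\pi R^2+p/\lambda$, so (C.2) holds whenever $p=p(\eta)$ converges.

Put $\delta=\E\Delta(\|V\|)>0$ and
\begin{align*}
a&=\int_{\R^2}\Delta(\|x\|)\dd x<\infty,\\
b&=\E\int_{\R^2}\Delta(\|x\|)\Delta(\|x+V\|)\dd x\leq a.
\end{align*}
A PPP of density $\lambda'$ satisfies $\E\prod_z g(z)=\exp(-\lambda'\int(1-g))$ for $0\leq g\leq1$. For the enabled pairs, $\lambda'=\lambda\eta/(2p)$ and $g(z)=\E\prod_{\pm}(1-p\Delta(\|z\pm V/2\|))$, so $\int(1-g)=2pa-p^2b$. Therefore
\begin{equation}
\p_\eta=(1-p\delta)\exp\bigl(-\lambda\eta(a-pb/2)\bigr).
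\label{eq:pairs}
\end{equation}
The choice $p=\sqrt\eta$ gives $1-\p_\eta\sim\delta\sqrt\eta$. Thus $\kappa=1/2$, although (C.1) and (C.2) both hold.

The printed conditions do not imply the upper bound either, because they allow $\p_0<1$. The right side of \eqref{eq:pairs} is continuous in $p$ and tends to $1-p\delta$ uniformly. So for any $k>0$ and small $\eta$, some $p\in[1/4,3/4]$ gives $\p_\eta=1-\delta/2-\eta^k$. Then $p\to1/2$ and $\kappa=k$.

Positive-definiteness does not prevent these examples. The measure that is positive-definite in general is $\K_\eta$ together with an atom of mass $1/\lt$ at the origin, and this mass is unbounded as $\eta\to0$.

\subsection{Lattice TDMA: (B.1) is too strong}
\label{sec:tdma}
Let $\Phi$ be $\Z^2$, randomly translated and rotated, and let $\G$ be a uniformly chosen coset of $m\Z^2$ in it, so that $\lt=\eta=m^{-2}$. The measure $\K_\eta$ puts mass $4m^2$ on the circle of radius $m$, which can be covered by $7m$ unit squares. Hence $C_\eta\geq4m/7$, and (B.1) fails. On the other hand, $K_\eta(r)=0$ for $r<m$, and for $r\geq m$,
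\[ K_\eta(r)\leq m^2\bigl((2r/m+1)^2-1\bigr)\leq8r^2. \]
So \eqref{eq:Q} holds with $M=8$, and Theorem~\ref{thm:main} applies.

\subsection{Extensions}
\subsubsection{$d$-dimensional networks}
Let $\alpha>d$, take $A$ to be a ball of volume $2/\lt$, and replace $r^2$ by $r^d$ in \eqref{eq:Q}. Then $L=\Theta(\eta^{-1/d})$ and $\int_0^1t^{-d/\alpha}\dd t<\infty$, so the same proof gives $1\leq\kappa\leq\alpha/d$.

\subsubsection{General fading and displaced receivers}
In \cite{GAH}, each $x\in\G$ transmits to a receiver at distance $R$. The signal fading satisfies $\P(\mathsf{S}<t)\sim c_0t^\nu$ as $t\to0$, with $c_0>0$, and the interferer fading $\mathsf{h}$ is general. Let $q(x)$ be the conditional outage probability of this link. A transmitter within distance $L$ of $x$ is within $L+R$ of the receiver, so Part 1 gives, for any $h_0>0$,
\[ 1-\p_\eta\geq\frac12\,\P(\mathsf{h}\geq h_0)\,\P\!\left(\mathsf{S}<\frac{\theta h_0\ell(L+R)}{\ell(R)}\right). \]
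If $h_0$ is chosen with $\P(\mathsf{h}\geq h_0)>0$, the right side is $\Omega(\eta^{\nu\alpha/2})$. This is the bound $\kappa\leq\nu\alpha/2$ of \cite{GAH}, again without (C.2).

\section{Conclusions}
\label{sec:concl}
The range $1\leq\kappa\leq\alpha/2$ reflects the two sides of \eqref{eq:union}. One interferer per link already forces an outage probability of order at least $\eta^{\alpha/2}$, because a disk with two transmitters on average contains at most one that is alone in it. All interferers together contribute at most order $\eta$ when the K-function grows at most quadratically, uniformly in $\eta$. The first fact holds for every stationary MAC scheme. The second needs a hypothesis, and a bound on a single unit square is not enough.

\section*{Appendix: Proof of Theorem 3}
\begin{IEEEproof}
We combine a standard packing count with the mass transport principle \cite[Ch.~8]{LP}; the case we need is proved below. For $x\in\G$, let $D_x$ be its nearest-neighbor distance and $r_x=\max\{1,D_x\}$, so that $\mu_\eta=\EP r_o^{-\alpha}$.

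Part 1 (lower bound): By \eqref{eq:delta} and \eqref{eq:union}, $q(x)\geq\Delta(r_x)\geq\theta r_x^{-\alpha}/(2+\theta)$.

Part 2 (upper bound): For distinct $x,y\in\G$, put
\[ f(x,y)=\|x-y\|^{-\alpha}\,\one(D_y\geq r_x), \]
and let $f(x,x)=0$. The points $y$ with $f(x,y)>0$ are at distance at least $r_x$ from $x$ and from each other. Let $n(s)$ count those within distance $s$ of $x$. Then $n(s)=0$ for $s<r_x$. For $s\geq r_x$, comparing areas of disjoint disks of radius $r_x/2$ gives $n(s)\leq(2s/r_x+1)^2-1\leq8s^2/r_x^2$. Hence
\begin{equation}
\sum_yf(x,y)=\int_{r_x}^\infty\frac{\alpha\,n(s)}{s^{\alpha+1}}\dd s\leq\frac{8\alpha}{\alpha-2}\,r_x^{-\alpha}.
\label{eq:pack}
\end{equation}
If $D_x<1$, then $q(x)\leq1=r_x^{-\alpha}$. If $D_x\geq1$, then every $y\neq x$ satisfies $D_y\geq D_x=r_x$ or $D_x\geq r_y$, so $\|x-y\|^{-\alpha}\leq f(x,y)+f(y,x)$. In both cases, by \eqref{eq:delta} and \eqref{eq:union},
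\begin{equation}
q(x)\leq r_x^{-\alpha}+\theta\sum_yf(x,y)+\theta\sum_yf(y,x).
\label{eq:split}
\end{equation}
Let $U=[0,1)^2$. For $u,v\in\Z^2$, let $F(u,v)$ be the expected sum of $f(x,y)$ over points $x\in U+u$ and $y\in U+v$. Stationarity gives $F(u,o)=F(o,-u)$, so $\sum_uF(u,o)=\sum_vF(o,v)$. Thus the two sums in \eqref{eq:split} have equal expectations once they are summed over $x\in\G\cap U$. The claim follows from \eqref{eq:pack} and \eqref{eq:palm} with $A=U$.
\end{IEEEproof}

\end{document}
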